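\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{palatino}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
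\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Asymp}{\operatorname{Asymp}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\numberwithin{equation}{section}
\setcounter{tocdepth}{1}
\title{Inverse Satake transforms with ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an affine homogeneous spherical variety for a split $p$-adic group, subject to the hypotheses under which Sakellaridis computed the inverse Satake transform of an unramified $L$-function. To every Bernstein component of principal series, however ramified, we attach a $K$-type. We establish a Satake isomorphism for the functions of that type on $X$, and invert it explicitly. This gives, on all these components, the generating function of the $L$-factor of an arbitrary representation of the dual group of $X$. In the unramified case, the condition previously imposed on that representation is replaced by a necessary and sufficient one.
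\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sakellaridis' inversion formula for the Satake transform of a spherical variety \cite{Sak} concerns unramified representations, and a restricted class of $L$-functions. The aim of this paper is to extend it to all principal series, with no bound on the ramification, and to all representations of the dual group.

Let $X$ be an affine homogeneous spherical variety for a split group $G$ over a $p$-adic field, satisfying the assumptions of \S\ref{sec:assumptions}. The orbits of $K=G(\oo)$ on $X$ are indexed by the antidominant weights $\Lambda_X^+$ of its dual group $\check G_X$. According to \cite[Theorem 7.7]{Sak}, the $L$-function of an irreducible representation $V$ of $\check G_X$ has inverse Satake transform
\begin{equation}\label{old}
\Sat^{-1}(L(V))=\left.L(V)\cdot\frac{\prod_{\check\gamma\in\check\Phi_X^+}(1-e^{\check\gamma})}{\prod_{\theta\in\Theta^+}(1-t_\theta e^{\theta})}\right|_{\Lambda_X^+},
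\end{equation}
where the multiset $\Theta^+$ and the numbers $t_\theta=\pm q^{-r_\theta}$ come from the colors of $X$. The lowest weight of $V$ is required to lie outside the span of a certain cone. When $G$ is semisimple, for instance, no $V$ qualifies, and it is asked in \cite[Remark 7.6]{Sak} that such cases be included.

Now let $\chi$ be any smooth character of $A_X(\oo)$, where $A_X$ is the Cartan torus of $X$. Modify the fraction in \eqref{old} by the following rule: \emph{whenever $\chi\circ\theta$ has conductor $c>0$, replace the factor of weight $\theta$, in the numerator or in the denominator, by the monomial $e^{c\theta/2}$.} Call the result $\sB_\chi$. We define a $K$-type $\tau$ which plays the role of the trivial one for the principal series induced from extensions of $\chi$. Theorem \ref{satake} says that taking asymptotics and dividing by $\sB_\chi$ identifies the compactly supported functions of type $\tau$ with a space of invariant Laurent polynomials. Our main result, Theorem \ref{main}, inverts this isomorphism. In particular,
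\begin{equation}\label{new}
\Sat^{-1}\big(L(V,s)\,h\big)_\chi=\left.L_\chi(V,s)\cdot h_\chi\cdot\sB_\chi\right|_{\Lambda_X^+}
\end{equation}
for every invariant polynomial $h$ and \emph{every} $V$, at all points of $\Lambda_X^+$ where the left hand side is not forced to vanish by its $K$-type. If $X$ is symmetric, or if the ramification is tame or generic, \eqref{new} holds on all of $\Lambda_X^+$ and determines the function. A second, less compact formula gives the value at every point of $X$ in all cases. The values are rational in $q^{-s}$. In the unramified case, the series defining them converges at $s=0$, as in \eqref{old}, if and only if $V$ has no nonconstant invariant polynomials.

When $X$ is a group, \eqref{old} is equivalent to a formula of W.-W.~Li \cite{Li}, whose interpretation by Poincar\'e series lies behind our treatment of convergence. The ramified formula for a group is the one predicted by Roche's isomorphism of Hecke algebras \cite{Roche}; see also the ramified Satake isomorphisms of Kamgarpour and Schedler \cite{KamSch}. For other varieties, the extensions of \eqref{old} that we know of remain unramified: see \cite{SW} for singular varieties, \cite{CFL} for a non-split example, and the related recent work \cite{Dist,On}. The Paley--Wiener theorem of Delorme, Harinck and Sakellaridis \cite{DHS} allows all $K$-types, under further hypotheses on $X$, but it is expressed through scattering operators which are not computed there. They were computed for some basic varieties in \cite{SaTransfer}.

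We borrow the reduction to $\SL_2$ along Borel orbits from \cite{SaSpc,SaSph}, and the idea of a sum over scattering operators from \cite{SV,DHS}. The unramified formula is an input: it serves to identify a list of Tate gamma factors which does not depend on $\chi$. The main new difficulty is that, with wild ramification, the Satake transform need not be triangular with respect to the Cartan decomposition, so that both injectivity and surjectivity require different arguments. We do not treat Whittaker-induced spaces, or Bernstein components other than those of the principal series.

\section{Assumptions and Cartan decomposition}\label{sec:assumptions}

Let $G$ be a split connected reductive group and $X=H\backslash G$ an affine spherical variety, both defined over a number field. Let $F$ be a non-archimedean completion of that field, with integers $\oo$, maximal ideal $\pp=(\varpi)$ and residue field $\mathbb F_q$. We discard a finite set of places, depending only on $G$ and $X$, so that the residue characteristic $p$ is large and the finitely many geometric objects used below have good reduction. We keep the hypotheses of \cite[Theorem 7.7]{Sak}:
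\begin{itemize}
\item $X$ is wavefront;
\item the map of cocharacter lattices $\Lambda\to\Lambda_X$ is onto;
\item the combinatorial conditions of \cite[Theorem 7.2.1]{SaSph} hold.
\end{itemize}

Here $B=AN$ is a Borel subgroup, with Weyl group $W$, and $\Lambda$, $\Lambda_X$ are the cocharacter lattices of $A$ and of its quotient $A_X$. The open $B$-orbit $X^\circ=x_0B$ has stabilizer $P=LU$, and $X^\circ\simeq A_X\times U$; let $\pi:X^\circ\to A_X$ be the projection. We write $\rho=\rho_P+\rho_L$ for the half-sum of positive roots, and $x_\lambda=x_0\lambda(\varpi)$. The $x_\lambda$ with $\lambda\in\Lambda_X^+$ represent the $K$-orbits on $X=X(F)$, and they satisfy $x_\lambda I=x_\lambda B(\oo)$, where $I$ is the Iwahori subgroup \cite[\S2]{Sak}. The invariant measure on $X$ gives volume one to $X^\circ(\oo)$. The congruence subgroups of $K$ are denoted by $K_n$. An element of $\Lambda_X^+$ is \emph{deep} if it is far enough from the walls.

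Let $\mathcal C\subset\Lambda_X$ be the strictly convex cone dual to the highest weights of $F[X]$. The valuations of the colors and the coroots of $U$ give nonzero elements of $\mathcal C$, and $\mathcal C\cap\Lambda_X^+=0$ because $X$ is affine and homogeneous. Fix a real linear form $\hgt$, injective on $\Lambda_X$ and positive on $\mathcal C\smallsetminus0$. Let $\mathcal N$ be the ring of series $\sum a_\lambda e^\lambda$ supported in finitely many translates of $\mathcal C$. The coefficient of $e^\lambda$ in $f$ is written $[e^\lambda]f$.

The little Weyl group $W_X\subset W$ fixes $\rho_L$. It is generated by the reflections $s_\gamma$ in the simple (spherical) roots $\gamma$, normalized as in \cite[\S3.1]{SV}. For $w\in W$, let $\Inv(w)$ be the set of positive roots which $w$ makes negative. We use three facts about a spherical root $\gamma$.

\smallskip
(R1) \emph{Brion paths} (\cite{Brion}, \cite[\S2.3 and \S6]{SaSph}). There are a reduced product $w=s_{\alpha_m}\cdots s_{\alpha_1}$ and $B$-orbits of maximal rank $X^\circ=Z_0,\dots,Z_m$, with $\alpha_i$ raising $Z_i$ to $Z_{i-1}$, such that one of the following holds.
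\begin{itemize}
\item Type $T$: $\gamma=w^{-1}\alpha$ and $s_\gamma=w^{-1}s_\alpha w$, where $\alpha$ is a simple root and $Z_mP_\alpha/\mathcal R(P_\alpha)$ is the quotient of $\PGL_2$ by a maximal torus.
\item Type $G$: $\gamma=w^{-1}(\alpha+\alpha')$ and $s_\gamma=w^{-1}s_\alpha s_{\alpha'}w$, where $\alpha,\alpha'$ are orthogonal simple roots raising the same orbit of maximal rank to $Z_m$.
\end{itemize}
The element $w$ has minimal length among those taking $X^\circ$ to $Z_m$ under Knop's action. Hence $\Inv(w)$ consists of roots of $U$, and $w^{-1}\alpha$, $w^{-1}\alpha'$ are positive.

\smallskip
(R2) Let $\beta\in\Inv(s_\gamma)$. In type $T$, either $\beta=\gamma$ or $\langle\gamma,\check\beta\rangle=1$. In type $G$, the image of $\check\beta$ in $\Lambda_X$ is $\check\gamma$. This is read off the table of spherical roots \cite{KnopSchalke}. A root of type $T$ is short in the root system of its support. In type $G$ the support is $A_1\times A_1$, $D_n$ or $B_3$, and each of its coroots outside $L$ has image $\pm\check\gamma$.

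\smallskip
(R3) (\cite[\S7.1]{SaSph}.) The weights in $\Theta^+$ lie in $\mathcal C\smallsetminus0$, and $|t_\theta|<1$. The multiset $\Theta=\Theta^+\sqcup-\Theta^+$, with the labels $t_{-\theta}=t_\theta$, is $W_X$-stable. Put $\Theta_\gamma=\Theta^+\cap-s_\gamma\Theta^+$. In type $G$ it consists of the single weight $\check\gamma$, with $t>0$. In type $T$ it consists of two weights $\theta$ with $\langle\gamma,\theta\rangle=1$, whose sum is $\check\gamma$.

\begin{lemma}\label{toroidal}
Let $\lambda\in\Lambda_X^+$.
\begin{enumerate}
\item If $x_\mu u\in x_\lambda K$ with $u\in U$, then $\mu\in\lambda+\mathcal C$. If $\mu=\lambda$, then $u\in U(\oo)$.
\item For $x\in x_\lambda U(\oo)$ and $n\ge1$, the function $j_x(k)=\pi(xk)/\pi(x)$ maps $K_n$ to $A_X(1+\pp^n)$, and induces a homomorphism $K_n/K_{2n}\to A_X(\oo/\pp^{2n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar X$ be a smooth complete toroidal embedding. The complement $\bar X^\circ$ of the closures of the colors is $\overline{A_X}\times U$, with $\overline{A_X}$ toric. View $x=x_\mu u$ as an $\oo$-point of $\bar X$. Then $\mu=\sum_D(x\cdot D)\check v_D$, where $D$ runs over the $B$-stable prime divisors and $\check v_D$ is the valuation of $D$. The contribution of the $G$-stable divisors is $K$-invariant, so it equals $\lambda$. The contribution of the colors lies in $\mathcal C$, and vanishes only if $x\in\bar X^\circ(\oo)$. This proves (1).

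The map $j_x(g)$ has no zeros or poles along the $G$-stable divisors. It therefore extends to a morphism from $\{(x,g):x,xg\in\bar X^\circ\}$ to $A_X$, equal to $1$ at $g=1$. Its Taylor expansion gives (2).
\end{proof}

\section{Ramified analogs of the trivial $K$-type}\label{sec:types}

Fix a $W$-orbit $\mathfrak s$ of smooth characters of $A(\oo)$. For $\chi\in\mathfrak s$ and $\theta\in\Lambda$, let $c_\chi(\theta)$ be the conductor of the character $\chi\circ\theta$ of $\oo^\times$; it is $0$ if that character is trivial. Put $c^+_\chi(\theta)=\max(1,c_\chi(\theta))$. The root subgroups are parametrized as $N_\alpha=\{n_\alpha(u)\}$.

Let $J_\chi$ be generated by $A(\oo)$ and the groups $n_\alpha(\pp^{\lfloor c/2\rfloor})$, $n_{-\alpha}(\pp^{\lceil c/2\rceil})$, where $\alpha>0$ and $c=c^+_\chi(\check\alpha)$. Roche \cite{Roche} proved that $J_\chi$ has an Iwahori decomposition, that $\chi^{-1}$ extends to a character $\varrho_\chi$ of $J_\chi$ which is trivial on $J_\chi\cap N$ and $J_\chi\cap N^-$, and that $(J_\chi,\varrho_\chi)$ is a cover of $(A(\oo),\chi^{-1})$ in the sense of \cite{BK}. This has the following consequences, in which $\omega$ denotes an extension of $\chi$ to $A(F)$.
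\begin{enumerate}
\item[(J1)] A representation generated by $\varrho_\chi$-eigenvectors lies in the Bernstein component of the principal series $I(\omega^{-1})$.
\item[(J2)] The multiplicity of $\varrho_\chi$ in $I(\omega^{-1})$ is the order of the stabilizer $W_\chi$.
\item[(J3)] For antidominant $\mu\in\Lambda$, the operator $\int_{J_\chi\cap N^-}\bar n\mu(\varpi)\,d\bar n$ is invertible on the $\varrho_\chi$-eigenspace of every smooth representation.
\end{enumerate}

Since $p$ is large, the roots with $c_\chi(\check\alpha)\le n$ are those of a Levi subgroup, for each $n\ge1$. Let $M$ be the one with $n=1$. Then $W_\chi\subset W_M$, and $\chi$ is tame up to a twist by a character of $M(\oo)$. Choose $\chi$ in $\mathfrak s$ so that $M$ is the Levi factor of a standard parabolic $Q=MU_Q$. As $M(\oo)$ normalizes $J_\chi\cap U_Q^\pm$, the product $\mathcal K=M(\oo)J_\chi$ is a group (cf.\ \cite{KamSch}). The representation $\Sigma=\Ind_{J_\chi}^{\mathcal K}\varrho_\chi$ is trivial on $\mathcal K\cap U_Q^\pm$, and on $M(\oo)$ it is a twist of a principal series of $M(\mathbb F_q)$.

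Fix a nondegenerate character for $M(\mathbb F_q)$, and let $\sigma\subset\Sigma$ be the Alvis--Curtis dual of the generic constituent. It has multiplicity one in $\Sigma$. Duality commutes with Harish-Chandra restriction \cite[Ch.~8]{Carter}, so the restrictions of $\sigma$ to Levi subgroups of semisimple rank one contain no twist of the Steinberg representation.

The representation $\Sigma$ embeds into $I(\omega^{-1})$ as a space of functions supported on $Q\mathcal K$, and it contains $\varrho_\chi$ with multiplicity $|W_\chi|$. By (J2), $\sigma$ occurs exactly once in $I(\omega^{-1})$. It therefore generates an irreducible representation of $K$, again of multiplicity one.

\begin{definition}
We denote this representation of $K$ by $\tau$, and fix an invariant inner product on it. If $\mathfrak s$ is trivial, so is $\tau$.
\end{definition}

Generic principal series with $W$-conjugate parameters are isomorphic. So (J1) and Frobenius reciprocity give
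\[
\tau^{N(\oo)}=\bigoplus_{\chi\in\mathfrak s}\CC v_\chi,\qquad\text{with $A(\oo)$ acting on $v_\chi$ by $\chi^{-1}$.}
\]

Let $\Phi:v\mapsto\Phi_v$ be a $K$-map from $\tau$ to a smooth representation, and write $\Phi_\chi=\Phi_{v_\chi}$. To an $N$-invariant functional $\ell$ on that representation we attach the formal sums
\[
\hat\ell_\chi=\sum_{\lambda\in\Lambda}q^{\langle\rho,\lambda\rangle}\ell(\lambda(\varpi)\Phi_\chi)\,e^\lambda.
\]
For a simple root $\alpha$, put $T_\alpha\ell=\int_F\ell(\dot s_\alpha n_\alpha(u)\,\cdot\,)\,du$ whenever this converges. The Gindikin--Karpelevich formula takes the following form.

\begin{proposition}\label{GK}
There are constants $\kappa_{\alpha,\chi}\ne0$ such that
\[
\widehat{(T_\alpha\ell)}_\chi=\kappa_{\alpha,\chi}\cdot g_{\alpha,\chi}\cdot s_\alpha\hat\ell_{s_\alpha\chi},\qquad
g_{\alpha,\chi}=\begin{cases}\dfrac{1-q^{-1}e^{\check\alpha}}{1-e^{\check\alpha}},&c_\chi(\check\alpha)=0,\\[2mm]1,&c_\chi(\check\alpha)>0.\end{cases}
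\]
If $c_\chi(\check\alpha)=0$, then $v_\chi$ is fixed by the copy of $\SL_2(\oo)$ attached to $\alpha$.
\end{proposition}

\begin{proof}
For $u\notin\oo$ we have $\dot s_\alpha n_\alpha(u)\in N_\alpha\check\alpha(u^{-1})n_{-\alpha}(u^{-1})$. Hence the identity holds with a universal series $m_{\alpha,\chi}=\sum_{n\ge0}m_ne^{n\check\alpha}$ in place of $\kappa g$, namely
\begin{equation}\label{mn}
m_0v_{s_\alpha\chi}=\mathrm{pr}(\dot s_\alpha v_\chi),\qquad
m_nv_{s_\alpha\chi}=\int_{\oo^\times}\mathrm{pr}\big(\check\alpha(a)n_{-\alpha}(a\varpi^n)v_\chi\big)\,da.
\end{equation}
Here $\mathrm{pr}$ is the average over $N_\alpha(\oo)$, and $da$ is additive Haar measure. This series is the scalar by which the standard intertwining operator acts on $\tau$.

Take $\chi$ as in the construction of $\tau$, and consider the long intertwining operator from $B$ to $B^-$. It is the long operator of $M$, followed by the integral over $U_Q^-$. A vector of type $\sigma$ is supported on $Q(\mathcal K\cap U_Q^-)$, so the latter integral multiplies its value at $1$ by a volume. It thus acts on $\tau$ by a nonzero constant. Each rank one factor of the operator of $M$ acts by a nonzero constant times $g_{\beta,\chi}$. Indeed, if $c_\chi(\check\beta)=0$ the vector in question is $\SL_2(\oo)$-fixed, by the choice of $\sigma$. If $c_\chi(\check\beta)=1$, then $m_n=0$ for $n\ge1$, since $\sigma$ is a twist of a representation of level one.

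So the long operator acts by a nonzero constant times $\prod_{\beta>0}g_{\beta,\chi}$. Any other reduced factorization writes this as a product of power series, one in each $e^{\check\beta}$. The $\check\beta$ span distinct rays, so taking logarithms shows that the factors agree up to constants. The same reasoning applies to the operator from $B^-$ to $B$. Every ordered pair of adjacent chambers lies on a minimal gallery from $B$ to $B^-$ or from $B^-$ to $B$, so this determines all the $m_{\alpha,\chi}$, $\chi\in\mathfrak s$.

Finally, let $c_\chi(\check\alpha)=0$. Letting $n\to\infty$ in \eqref{mn} gives $\kappa_{\alpha,\chi}=1$. Then $m_0=1$, and $\dot s_\alpha v_\chi=v_\chi$ by unitarity.
\end{proof}

Write $P_\alpha=L_\alpha U_\alpha$. Since \eqref{mn} only involves the action of $L_\alpha(\oo)$ on $\tau^{U_\alpha(\oo)}$, the proposition also applies to $L_\alpha(\oo)$-maps from this space to representations of $L_\alpha$.

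\section{Asymptotics; definition of the Satake transform}\label{sec:asymp}

Put $\mathcal S(X,\tau)=\Hom_K(\tau,C_c^\infty(X))$, with its Hilbert--Schmidt inner product. Let $\Xi$ be the set of those $\chi\in\mathfrak s$ which factor through $A_X(\oo)$. It is a union of $W_X$-orbits, and $c_\chi(\theta)$ makes sense for $\chi\in\Xi$ and $\theta\in\Lambda_X$. Let $\mathfrak X_\chi$ be the set of extensions of $\chi$ to $A_X(F)$, and $\mathfrak X=\bigsqcup_{\Xi}\mathfrak X_\chi$. We identify $\CC[\mathfrak X_\chi]$ with $\CC[\Lambda_X]$ by $e^\lambda(\omega)=\omega(\lambda(\varpi))$.

Let $Y=U^-(L\cap H)\backslash G$ be the horospherical degeneration, with $K$-orbit representatives $y_\lambda$, $\lambda\in\Lambda_X$. We use the $G$-map $\Asymp:C^\infty(X)\to C^\infty(Y)$ of \cite[\S\S4.3, 5.1]{SV}, normalized as in \cite[\S4]{Sak}. It is adjoint to a map $C_c^\infty(Y)\to C_c^\infty(X)$. At a given level, and for deep $\lambda$, both maps are induced by a measure-preserving correspondence between the orbits in $x_\lambda K$ and in $y_\lambda K$, which matches $x_\lambda$ with $y_\lambda$. For $\Phi\in\mathcal S(X,\tau)$ and $\chi\in\Xi$, define
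\begin{align*}
\sA_\chi\Phi&=\sum_{\lambda\in\Lambda_X}q^{-\langle\rho_P,\lambda\rangle}\Asymp\Phi_\chi(y_\lambda)\,e^\lambda,\\
\sR_\chi\Phi&=\sum_{\lambda\in\Lambda_X}q^{-\langle\rho_P,\lambda\rangle}\Big(\int_U\Phi_\chi(x_\lambda u)\,du\Big)e^\lambda.
\end{align*}
By \cite[Propositions 5.4.5, 5.4.6]{SV}, the first series lies in $\mathcal N$, and the integrals in the second are unchanged when $\Phi_\chi$ and $x_\lambda$ are replaced by $\Asymp\Phi_\chi$ and $y_\lambda$.

We identify a series $\sum a_\lambda e^\lambda$ on $\Lambda_X$ with the sum $\sum_{\lambda\in\Lambda}q^{\langle\rho_L,\lambda\rangle}a_{\bar\lambda}e^\lambda$ on $\Lambda$, where $\bar\lambda$ is the image of $\lambda$. This is $W_X$-equivariant, and it turns $\sR_\chi\Phi$ into $\hat\ell_\chi$, where $\ell$ is the integral over $x_0N$. For a formal sum $\mathcal M=\sum n_i[t_i,\theta_i]$, with $n_i\in\ZZ$, $t_i\in\CC^\times$ and $\theta_i\in\mathcal C\smallsetminus0$, put
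\[
\mathcal L_\chi(\mathcal M)=\prod_{c_\chi(\theta_i)=0}(1-t_ie^{\theta_i})^{-n_i}\in\mathcal N^\times.
\]
If $S$ is a set of roots of $U$, multiplication by $\prod_{\beta\in S}g_{\beta,\chi}$ on $\Lambda$ becomes multiplication by $\mathcal L_\chi(\mathcal U_S)$ on $\Lambda_X$, where
\[
\mathcal U_S=\sum_{\beta\in S}\big([q^{-\langle\rho_L,\check\beta\rangle},\check\beta]-[q^{-1-\langle\rho_L,\check\beta\rangle},\check\beta]\big).
\]
We write $\mathcal U$ when $S$ consists of all roots of $U$.

\begin{lemma}\label{radon}
\begin{enumerate}
\item The values $\Psi_\chi(y_\lambda)$, for $\chi\in\Xi$ and $\lambda\in\Lambda_X$, are free coordinates on $\Hom_K(\tau,C^\infty(Y))$.
\item We have $\sR_\chi\Phi=\mathcal L_\chi(\mathcal U)\cdot\sA_\chi\Phi$.
\item If $\Phi$ is supported on $x_\lambda K$, $\lambda\in\Lambda_X^+$, then $\Asymp\Phi_\chi(y_\lambda)=\Phi_\chi(x_\lambda)$.
\end{enumerate}
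\end{lemma}

\begin{proof}
The stabilizer of $y_\lambda$ in $K$ is $U^-(\oo)(L\cap H)(\oo)$. By the last statement of Proposition \ref{GK}, conjugated to $B^-$, its invariants in $\tau$ are the sum of one $A(\oo)$-eigenline for each $\chi\in\Xi$.

Let $\Inv(w)$ be the set of roots of $U$. Evaluation at $y_0\dot w^{-1}$ is $N$-invariant, and the operators $T_\alpha$ along $w$ take it to the integral over $y_0U$. By Proposition \ref{GK}, the series of the integrals $\int_U\Psi_\chi(y_\lambda u)\,du$ is a nonzero constant times $\mathcal L_\chi(\mathcal U)$ times the series of the values $\Psi_{w\chi}(y_\lambda\dot w^{-1})$. These values are free coordinates, because $\dot w^{-1}v_{w\chi}$ spans the eigenline just mentioned. Now $y_\lambda u\in y_\lambda K$ only if $u\in U(\oo)$. So for $\Psi$ supported on $y_\lambda K$ the lowest integral is $\Psi_\chi(y_\lambda)$. This identifies the constant, and gives (1) and (2). Statement (3) follows from (2) and Lemma \ref{toroidal}.
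\end{proof}

We scale the $v_\chi$, $\chi\in\Xi$, so that the coordinates $q^{-\langle\rho_P,\lambda\rangle}\Psi_\chi(y_\lambda)$ are orthonormal for $L^2(Y)$. By the existence of the adjoint of $\Asymp$, there are elements $\mathcal E_{\chi,\lambda}\in\mathcal S(X,\tau)$ such that
\[
\langle\Phi,\mathcal E_{\chi,\lambda}\rangle=[e^\lambda]\sA_\chi\Phi\qquad(\chi\in\Xi,\ \lambda\in\Lambda_X).
\]
They are explicit. Let $f_{\chi,\lambda}$ be the function on $X$ which vanishes off $X^\circ$ and is given there by
\[
f_{\chi,\lambda}(x_\mu au)=q^{\langle\rho_P,\mu\rangle}\chi^{-1}(a)\cdot[e^{\lambda-\mu}]\mathcal L_\chi(\mathcal U)^{-1}\qquad(a\in A(\oo),\ u\in U).
\]
Lemma \ref{radon} says that $[e^\lambda]\sA_\chi\Phi=\int_X\Phi_\chi\overline{f_{\chi,\lambda}}$, and therefore
\begin{equation}\label{explicitE}
(\mathcal E_{\chi,\lambda})_v(x)=\int_Kf_{\chi,\lambda}(xk)\,\langle v,kv_\chi\rangle\,dk.
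\end{equation}
By Lemma \ref{toroidal}, this integral is a finite sum.

\begin{definition}\label{defSat}
For $\chi\in\Xi$, put
\[
b_\chi=\frac12\Big(\sum_{\theta\in\Theta^+}c_\chi(\theta)\theta-\sum_{\check\gamma\in\check\Phi_X^+}c_\chi(\check\gamma)\check\gamma\Big),\qquad
\sB_\chi=e^{-b_\chi}\,\frac{\prod_{\check\gamma\in\check\Phi_X^+,\ c_\chi(\check\gamma)=0}(1-e^{\check\gamma})}{\prod_{\theta\in\Theta^+,\ c_\chi(\theta)=0}(1-t_\theta e^\theta)}.
\]
The \emph{Satake transform} of $\Phi\in\mathcal S(X,\tau)$ is the family of series
\[
\Sat_\chi\Phi=\sA_\chi\Phi/\sB_\chi\in e^{b_\chi}\mathcal N,\qquad\chi\in\Xi.
\]
\end{definition}

For trivial $\mathfrak s$ and $\Phi^0=1_{X(\oo)}$, \cite[Theorem 6.8]{Sak} states that
\begin{equation}\label{unram}
\Sat\Phi^0=1,
\end{equation}
so we recover the transform of \emph{loc.\ cit.} In general, the center $\mathfrak Z$ of the Bernstein component acts on the coordinates of Lemma \ref{radon} through a homomorphism $\mathfrak Z\to\CC[\mathfrak X]^{W_X}$. This is the restriction of $W$-invariant functions along $\omega\mapsto\delta_{(X)}^{1/2}\omega$, where $\delta_{(X)}$ is the modular character of $B\cap L$. Thus $\Sat$ is $\mathfrak Z$-linear.

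\section{Range of validity of asymptotics}\label{sec:validity}

A pair $(\chi,\lambda)\in\Xi\times\Lambda_X^+$ is \emph{relevant} if $\Phi_\chi(x_\lambda)\ne0$ for some $\Phi\in\mathcal S(X,\tau)$. Equivalently, the average of $v_\chi$ over the stabilizer of $x_\lambda$ in $K$ is nonzero.

Let $c\ge1$ be minimal such that the characters in $\mathfrak s$ are trivial on $A(1+\pp^c)$. We call $\mathfrak s$ \emph{tame} if $c=1$. We call it \emph{generic} if $c_\chi(\check\beta)=c_\chi(\theta)=c$ for all $\chi\in\Xi$, all roots $\beta$ of $U$ and all $\theta\in\Theta$.

\begin{proposition}\label{validity}
If $(\chi,\lambda)$ is relevant, then for all $\Phi\in\mathcal S(X,\tau)$
\begin{equation}\label{valid}
\Phi_\chi(x_\lambda)=\Asymp\Phi_\chi(y_\lambda).
\end{equation}
If $\mathfrak s$ is tame or generic, or if $X$ is symmetric, this holds for all $\chi\in\Xi$ and $\lambda\in\Lambda_X^+$.
\end{proposition}

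\begin{proof}
Put $J^-=J_\chi\cap N^-\subset K_1$, and let $v$ be the average of $v_\chi$ over $J^-$. It transforms under $\varrho_\chi$. Since $N^-$ fixes $y_\lambda$, we have $\Asymp\Phi_v(y_\lambda)=\Asymp\Phi_\chi(y_\lambda)$; in particular $v\neq0$.

Take $\mu\in\Lambda$ very antidominant. By (J3), there is a $\varrho_\chi$-eigenfunction $\phi$ with $\Phi_v(x)=\int_{J^-}\phi(x\bar n\mu(\varpi))\,d\bar n$. Its level does not depend on $\mu$, so
\[
\Asymp\Phi_v(y_\lambda)=\Asymp\phi(y_{\lambda+\mu})=\phi(x_{\lambda+\mu}).
\]
For $x\in x_\lambda U(\oo)$, write $x\bar n=x_\lambda au$ with $au\in B(\oo)$. Conjugation by $\mu(\varpi)^{-1}$ moves $u$ into $J_\chi$. Hence
\begin{equation}\label{sum}
\Phi_v(x)=\Asymp\Phi_\chi(y_\lambda)\int_{J^-}\chi^{-1}(j_x(\bar n))\,d\bar n.
\end{equation}

The average of $v$ over $N(\oo)$ is a nonzero multiple of $v_\chi$, because $\langle v,v_\chi\rangle=\|v\|^2$. Averaging \eqref{sum} over $x$ shows that the left side of \eqref{valid} is a constant multiple of the right side. If the pair is relevant, the constant is $1$ by Lemma \ref{radon}(3).

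Suppose next that $\chi\circ j_x$ is trivial on $J^-$ for some $x\in x_\lambda U(\oo)$. By \eqref{sum}, the right side of \eqref{valid} then depends only on the restriction of $\Phi$ to $x_\lambda K$, and Lemma \ref{radon}(3) gives \eqref{valid}. It suffices to check the triviality on $J^-\cap U^-$, because $\pi$ is $[L,L]$-invariant. We do so in the three cases.

If $\mathfrak s$ is tame, any $x$ will do, by Lemma \ref{toroidal}(2).

Let $\mathfrak s$ be generic with $c\ge2$, and put $n=\lceil c/2\rceil$. By the same lemma, $\chi\circ j_x$ is a character of $K_n/K_c$ which agrees with $\chi$ on $P\cap K_n$. Replacing $x$ by $xu$ conjugates this character by $u$. The characters with this restriction form a coset $\xi+\operatorname{Lie}(P)^\perp$ in $\mathfrak g^*(\oo/\pp^{c-n})$, and $\langle\xi,\check\beta\rangle$ is a unit for every root $\beta$ of $U$. So $U(\oo)$ permutes them transitively. One of them is trivial on $K_n\cap U^-=J^-\cap U^-$.

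Finally, let $X$ be symmetric, with involution $\vartheta$ at $x_0$. Then $\vartheta$ preserves $A$, inverts $A_X$, and exchanges $U$ with $U^-$. For $x_0g\in X^\circ$, the element $\pi(x_0g)^2$ is the image in $A_X$ of $\vartheta(g)^{-1}g\in U^-LU$. Lift $\lambda$ to $\Lambda$, and put $a=(\lambda-\vartheta\lambda)(\varpi)$, which is antidominant. For $\bar n\in J^-\cap U^-$, it follows that $j_{x_\lambda}(\bar n)^2$ is the image of $\vartheta(\bar n)^{-1}\cdot a\bar na^{-1}$. The first factor lies in $J_\chi\cap N$, since $\vartheta\chi=\chi^{-1}$, and the second lies in $J^-$. So the product lies in $\ker\varrho_\chi$, and $\chi(j_{x_\lambda}(\bar n))^2=1$. As $j_{x_\lambda}(\bar n)$ lies in a pro-$p$ group and $p$ is odd, we are done.
\end{proof}

\section{Injectivity and functional equations}\label{sec:FE}

The $N$-orbits on the affine variety $X$ are closed. For $z\in X$, let $\ell_z$ be the integral over $zN$. If $\alpha$ raises the $B$-orbit of $z$, then $zP_\alpha/\mathcal R(P_\alpha)$ is a quotient of $\PGL_2$ by one of the following: a solvable group containing a maximal unipotent subgroup (type $U$), a maximal torus (type $T$), or the normalizer of a maximal torus (type $N$). In type $U$ we have $zN=zU_\alpha$, and hence, for suitable measures,
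\begin{equation}\label{typeU}
zN\dot s_\alpha\subset z\dot s_\alpha N,\qquad \ell_{z\dot s_\alpha}=T_\alpha\ell_z.
\end{equation}
An orbit of maximal rank can only be raised in type $U$.

\begin{proposition}\label{injective}
The Satake transform is injective.
\end{proposition}

\begin{proof}
Let $\Phi\neq0$. By (J1), the representation that it generates has a nonzero Jacquet module. By exactness and the Iwasawa decomposition, some $\Phi_\chi$ then has nonzero image in $C_c^\infty(X)_N$. By the localization principle \cite[\S6]{BZ}, some $\ell_z(\Phi_\chi)$ is nonzero.

Now assume $\Sat\Phi=0$. We prove that $\ell_z(\Phi_\chi)=0$ for all $z$ and all $\chi\in\mathfrak s$, by descending induction on $\dim zB$. On the open orbit this is Lemma \ref{radon}(2) if $\chi\in\Xi$, and it follows from $A(\oo)$-equivariance if $\chi\notin\Xi$.

Otherwise, some $\alpha$ raises $zB$ to an orbit $Z$. Let $f$ be a nonzero $B$-eigenfunction on $\overline Z$ which vanishes on $\overline Z\smallsetminus Z$. For $g$ in the copy of $\SL_2$ attached to $\alpha$, the value $f(zg)$ is a nonconstant binary form in the first column of $g$.

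In type $U$, \eqref{typeU} and Proposition \ref{GK} show that $g_{\alpha,\chi}$ annihilates $s_\alpha\widehat{(\ell_z)}_{s_\alpha\chi}$. The weight of $f$ is positive on $\check\alpha$, and it is bounded below on the support of this series because $f$ is bounded on the support of $\Phi$. So the series vanishes.

In types $T$ and $N$ the binary form has two zeros, one of which is $(1,0)$. After moving $z$ by $N_\alpha$, it is a multiple of $v_1^av_2^b$ with $a,b>0$. Put
\[
\phi(g)=\int_{zU_\alpha}\Phi_\chi(xg)\,dx,\qquad\psi(v)=\int_{N_\alpha}\phi(gn)\,dn,
\]
where $v$ is the first column of $g$. We know that $\psi(v)=0$ when $v_1v_2\ne0$, and we must show that $\psi(1,0)=0$. Since $f$ is bounded on the $K$-stable support of $\Phi$, the rows $r_1,r_2$ of $g$ satisfy
\begin{equation}\label{rows}
\|r_1\|^a\|r_2\|^b\le\text{const}\quad\text{on the support of }\phi.
\end{equation}

Suppose that $c_\chi(\check\alpha)=0$, so that $\phi$ is right $\SL_2(\oo)$-invariant. If $\phi\ne0$, choose $g$ in its support maximizing the left side of \eqref{rows}. Move it by $\SL_2(\oo)$ so that the norm of each row is attained by its first entry. Then $gn_\alpha(u)$ is outside the support for $u\notin\oo$. Hence $\psi(v)=\phi(g)\ne0$ with $v_1v_2\ne0$, which is a contradiction.

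Suppose that $c_\chi(\check\alpha)>0$. We claim that
\begin{equation}\label{germ}
\psi(1,t)=\psi(1,0)+\psi(0,t)\quad\text{for small }t\ne0.
\end{equation}
The left side is the integral over $u$ of $\phi(g)$, where $g=\left(\begin{smallmatrix}1&u\\t&d\end{smallmatrix}\right)$ and $d=1+tu$. By \eqref{rows}, $|d-1|^a|d|^b=O(|t|^a)$ on the support, so $d$ is close to $1$ or to $0$. In these two regions we write, respectively,
\[
g=n_\alpha(u/d)\begin{pmatrix}1/d&0\\t&d\end{pmatrix},\qquad
g=\begin{pmatrix}0&-1/t\\t&0\end{pmatrix}n_\alpha\Big(\frac d{t(1-d)}\Big)\begin{pmatrix}\frac1{1-d}&0\\-t&1-d\end{pmatrix}.
\]
The last factors are close to $1$, so they fix $\phi$. The two changes of variables preserve the measure, and by \eqref{rows} they cover the supports of the integrands of $\psi(1,0)$ and $\psi(0,t)$. This proves \eqref{germ}. Its left side is zero, and $\psi(0,t)$ transforms under $t\mapsto\oo^\times t$ by a nontrivial character. Therefore $\psi(1,0)=0$.
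\end{proof}

\begin{proposition}\label{FE}
There are constants $C(w,\chi)\ne0$, for $w\in W_X$ and $\chi\in\Xi$, such that
\[
w(\Sat_\chi\Phi)=C(w,\chi)\Sat_{w\chi}\Phi\qquad\text{for all }\Phi\in\mathcal S(X,\tau).
\]
Moreover, $\Sat_\chi\Phi\in e^{b_\chi}\CC[\Lambda_X]$.
\end{proposition}

\begin{proof}
The second statement follows from the first, because $\mathcal C\cap\Lambda_X^+=0$ implies $\bigcap_ww\mathcal C=0$. For the first it is enough to treat a simple reflection $s=s_\gamma$. We shall find a formal sum $\mathcal M_\gamma$, \emph{independent of} $\mathfrak s$, such that the series $u_\chi=\sR_\chi\Phi/\mathcal L_\chi(\mathcal M_\gamma)$ satisfy
\begin{equation}\label{feu}
s\,u_{s\chi}\doteq e^{m_\chi}u_\chi
\end{equation}
for an explicit $m_\chi$. Here $\doteq$ means equality up to a nonzero constant independent of $\Phi$.

Let $w$ be as in (R1), and take $z\in Z_m(\oo)$. Then $z\dot w\in x_0B(\oo)$, so \eqref{typeU} and Proposition \ref{GK} give
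\begin{equation}\label{descent}
\sR_\chi\Phi\doteq\mathcal L_\chi(\mathcal U_{\Inv(w)})\cdot r_\chi,\qquad r_\chi:=w^{-1}\widehat{(\ell_z)}_{w\chi}.
\end{equation}
A priori this is an identity on $\Lambda$. But $zN\dot w\subset z\dot wN$, so the support of $r_\chi$ lies over finitely many translates of $\mathcal C$. The first factor can be inverted on such series, and therefore $r_\chi$ comes from an element of $\mathcal N$.

\smallskip
\emph{Type $G$.} Apply \eqref{descent} to a point of the orbit raised by $\alpha$ and $\alpha'$, once along $s_\alpha w$ and once along $s_{\alpha'}w=s_\alpha ws$. The coroots $w^{-1}\check\alpha$ and $w^{-1}\check\alpha'$ are negated by $s$. So they are orthogonal to $\rho_L$, and by (R2) both have image $\check\gamma$. The two factors $\mathcal L_\chi$ thus coincide. This gives \eqref{feu} with $\mathcal M_\gamma=\mathcal U_{\Inv(s_\alpha w)}$ and $m_\chi=0$.

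\smallskip
\emph{Type $T$.} Cut the restriction of $\Phi$ to $zP_\alpha$ along the $P_\alpha(\oo)$-orbits. Each coefficient of $r_\chi$ involves finitely many pieces, and the bound on the support is uniform. It is therefore enough to treat one piece.

Let $S\subset L_\alpha$ be the image of the stabilizer of $z$ in $P_\alpha$. Its intersection $S_0$ with the center is the kernel of $A\to Z_m/N$. This is a split torus, because $\Lambda\to\Lambda_X$ is onto. We have $S/S_0=E^\times/F^\times$, where $E$ is a split or unramified quadratic algebra. Identify $F^2$ with $E$, so that $\oo^2=\oo_E$ and $(1,0)=1$.

For $v\in\tau^{U_\alpha(\oo)}$, the function $g\mapsto\int_{zU_\alpha}\Phi_v(xg)\,dx$ on $L_\alpha$ transforms under $S$ by a fixed positive character $\Delta$, and it has compact support modulo $S$. Using a cutoff function, write it as $\int_S\Delta(y)^{-1}\phi_v(yg)\,dy$, where $v\mapsto\phi_v\in C_c^\infty(L_\alpha)$ is $L_\alpha(\oo)$-equivariant. For $\omega\in\mathfrak X_\chi$, put $\omega'=w(\delta_{(X)}^{1/2}\omega)$, $\omega_\gamma=\omega\circ\check\gamma$, and
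\[
f_\omega(g)=\int_A\int_{N_\alpha}\phi_{w\chi}(gna)\,\omega'\delta_B^{-1/2}(a)\,dn\,da.
\]
This is a Laurent polynomial in $\omega$. On $\SL_2/N_\alpha=E\smallsetminus0$ it is homogeneous of degree $\omega_\gamma^{-1}|\cdot|^{-1}$. Let $Tf(g)=\int_{N_\alpha}f(gn\dot s_\alpha)\,dn$. Proposition \ref{GK}, applied to the integrals over the cosets $gN_\alpha$, gives
\begin{equation}\label{Tf}
Tf_\omega\doteq\frac{L(\omega_\gamma,0)}{L(\omega_\gamma,1)}f_{s\omega}.
\end{equation}

If $g_v\in\SL_2$ has first column $v\in E^\times$, put $\nu(v)=\pi(zg_v\dot w)/\pi(z\dot w)$. This is a morphism of tori $\operatorname{Res}_{E/F}\mathbb G_m\to A_X$ preserving $1$, hence a homomorphism. It extends $\check\gamma$, and $\gamma(\nu(v))=v\bar v$, so $s\nu(v)=\nu(\bar v)^{-1}$. Over $\bar F$ it is a pair of cocharacters $\nu_+,\nu_-$ with $\langle\gamma,\nu_\pm\rangle=1$; they are equal if $E$ is a field. They lie in $\mathcal C$, since every highest weight vector of $F[X]$ pulls back to a polynomial in $v$.

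Unfolding the integral over $S$ gives, in the region of convergence,
\[
r_\chi(\omega)\doteq\int_{S/S_0}\Delta(y)^{-1}f_\omega(y)\,dy=\int_{E^\times/F^\times}f_\omega(v)\,\omega_E(v)|v|_E^{1/2}\,d^\times v.
\]
Here $\omega_E$ is the product of $\omega\circ\nu$ with a fixed positive character of $E^\times/F^\times$. In particular, $(s\omega)_E(v)=\omega_E(\bar v)^{-1}$.

Next, $L(\omega_\gamma,1)f_\omega$ is a combination, with Laurent polynomial coefficients, of the sections
\[
f_\varphi(v)=\int_{F^\times}\varphi(tv)\omega_\gamma(t)|t|\,d^\times t,\qquad\varphi\in C_c^\infty(E).
\]
If $\omega_\gamma$ is ramified, one takes $\varphi$ supported on the primitive vectors. If it is unramified, \eqref{Tf} shows that $f_\omega$ lies in the kernel of $T$ along the divisor $\omega_\gamma=|\cdot|^{-1}$, and so is constant in $v$ there. In that case one also needs $\varphi=1_{\oo_E}$.

For $f_\varphi$, the integral over $E^\times/F^\times$ is Tate's zeta integral $Z_E(\varphi,\omega_E,\frac12)$. Consequently
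\[
u_\chi(\omega)=r_\chi(\omega)\,\frac{L(\omega_\gamma,1)}{L_E(\omega_E,\frac12)}
\]
is a Laurent polynomial. Tate's functional equation over $F$ says that $\gamma_F(\omega_\gamma,0)Tf_\varphi\doteq f_{\hat\varphi}$, where $\hat\varphi$ is the symplectic Fourier transform and $\gamma_F$ is the gamma factor. Combining this with the functional equation over $E$ and with \eqref{Tf}, the $L$-factors cancel and we obtain
\[
u_{s\chi}(s\omega)\doteq\frac{\epsilon_E(\omega_E,\frac12)}{\epsilon_F(\omega_\gamma,0)}\,u_\chi(\omega).
\]
Now $L_E(\omega_E,\frac12)=\mathcal L_\chi([t_+,\nu_+]+[t_-,\nu_-])$, for constants $t_\pm$ independent of $\chi$; they are $\pm q^{-1/2}$ if $E$ is a field. Thus \eqref{feu} holds with
\begin{align*}
\mathcal M_\gamma&=\mathcal U_{\Inv(w)}+[t_+,\nu_+]+[t_-,\nu_-]-[q^{-1},\check\gamma],\\
m_\chi&=c_\chi(\nu_+)\nu_++c_\chi(\nu_-)\nu_--c_\chi(\check\gamma)\check\gamma.
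\end{align*}

\smallskip
\emph{Comparison with the unramified formula.} In both types we have $e^{-b_\chi}\Sat_\chi\Phi\doteq\mathcal L_\chi(\mathcal M)u_\chi$, where
\[
\mathcal M=\mathcal M_\gamma-\mathcal U-\sum_{\theta\in\Theta^+}[t_\theta,\theta]+\sum_{\check\gamma'\in\check\Phi_X^+}[1,\check\gamma'].
\]
The roots of $U$ outside $\Inv(s)$ form an $s$-stable set. So does $\Inv(w)\smallsetminus\Inv(s)$, since $ws\beta<0$ for every $\beta\in\Inv(w)$. Hence $\mathcal M$ is the sum of an $s$-invariant part and of
\[
\mathcal M'=\big(\mathcal M_\gamma-\mathcal U_{\Inv(w)\smallsetminus\Inv(s)}\big)-\mathcal U_{\Inv(s)}-\sum_{\theta\in\Theta_\gamma}[t_\theta,\theta]+[1,\check\gamma].
\]
By (R2) and (R3), all the weights in $\mathcal M'$ equal $\check\gamma$ in type $G$. In type $T$ the terms of weight $\check\gamma$ cancel, and all remaining weights pair to $1$ with $\gamma$.

Take $\mathfrak s$ trivial and $\Phi=\Phi^0$. By \eqref{unram} and \eqref{feu}, the support of the series $\mathcal L_1(\mathcal M')^{-1}$ is $s$-stable. But $\gamma$ is positive on all its nonconstant terms, so the series equals $1$. Write $\mathcal M'=\sum n_i[t_i,\theta_i]$ and take logarithms. Since $\langle\gamma,\theta_i\rangle$ does not depend on $i$, we get $\sum_in_i(t_ie^{\theta_i})^k=0$ for every $k\ge1$. Therefore $\mathcal M'=0$.

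This is an identity of formal sums, so it applies to every $\chi$. It shows that $s\mathcal L_{s\chi}(\mathcal M)=\mathcal L_\chi(\mathcal M)$. In type $T$, forgetting the labels $t_i$, it also shows that $\nu_\pm$ are the two weights of $\Theta_\gamma$. In both types, then,
\begin{equation}\label{bchi}
m_\chi=\sum_{\theta\in\Theta_\gamma}c_\chi(\theta)\theta-c_\chi(\check\gamma)\check\gamma=b_\chi-sb_{s\chi},
\end{equation}
and \eqref{feu} becomes $s(\Sat_{s\chi}\Phi)\doteq\Sat_\chi\Phi$.
\end{proof}

\section{The image of the Satake transform}\label{sec:image}

For deep $\lambda$ we have $\Sat_\chi\mathcal E_{\chi,\lambda}\ne0$. So the constants of Proposition \ref{FE} are unique, and they form a cocycle. We obtain an action of $W_X$ on $\bigoplus_{\chi\in\Xi}e^{b_\chi}\CC[\Lambda_X]$ by setting $(w*h)_{w\chi}=C(w,\chi)^{-1}wh_\chi$. Let $\mathcal H_X^\tau$ be its space of invariants, a module over $\CC[\mathfrak X]^{W_X}$. We know that $\Sat$ embeds $\mathcal S(X,\tau)$ into $\mathcal H_X^\tau$.

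Conjugating this action by $\sB=(\sB_\chi)$ gives the scattering operators $\mathfrak S_wg=\sB\cdot w*(g/\sB)$. Explicitly,
\begin{equation}\label{scatt}
(\mathfrak S_wg)_\chi=\pm C(w,w^{-1}\chi)^{-1}\,e^{d(w,\chi)}\prod_{\substack{\theta\in\Theta^+\cap-w\Theta^+\\c_\chi(\theta)=0}}\frac{e^\theta-t_\theta}{1-t_\theta e^\theta}\cdot wg_{w^{-1}\chi},
\end{equation}
where $d$ is the cocycle determined by
\[
d(s_\gamma,\chi)=c^+_\chi(\check\gamma)\check\gamma-\sum_{\theta\in\Theta_\gamma}c_\chi^+(\theta)\theta.
\]
We write $e^\lambda_\chi$ for the monomial $e^\lambda$ placed in the component $\chi$.

\begin{proposition}\label{symmetrization}
For all $\chi\in\Xi$ and $\lambda\in\Lambda_X$,
\[
\sA\mathcal E_{\chi,\lambda}=\sum_{w\in W_X}\mathfrak S_we^\lambda_\chi.
\]
The constants $C(w,\chi)$ have absolute value $1$. For every root $\gamma$ of $X$ with $c_\chi(\check\gamma)=0$, we have $C(s_\gamma,\chi)=1$.
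\end{proposition}

\begin{proof}
Fix $\chi$, and let $\sB\cdot D(e^\lambda)$ be the difference of the two sides. Then $D$ is a $\mathfrak Z$-linear map from $\CC[\mathfrak X_\chi]$ to $*$-invariant families of rational functions.

We first show that, for deep $\lambda$, the series $\sB\cdot D(e^\lambda)$ has no deep exponents. The only deep term of $\sA\mathcal E_{\chi,\lambda}$ is $e^\lambda_\chi$, which is the term $w=1$ on the right. By \eqref{scatt}, an exponent $\mu$ of $\mathfrak S_we_\chi^\lambda$ lies within bounded distance of $w\lambda+(\mathcal C\cap-w\mathcal C)$. Hence
\[
\hgt(w\lambda-\lambda)+\hgt(w^{-1}\mu-\mu)\le\text{const}.
\]
This is impossible if $w\ne1$, $\lambda$ is deep and $\mu$ is antidominant.

Two points of $\mathfrak X$ define the same character of $\mathfrak Z$ only if they become $W$-conjugate after multiplication by $\delta_{(X)}^{1/2}$. By Galois theory, each component of $D$ is therefore a finite sum
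\[
e^\lambda\longmapsto\sum_ia_i\,\zeta_i(\lambda)\,e^{\sigma_i\lambda},
\]
where the $a_i$ are rational functions, the $\zeta_i$ are characters of $\Lambda_X$, and the $\sigma_i$ are automorphisms of $\Lambda_X$. Let $a\in\CC[\Lambda_X]^{W_X}$ be a common denominator.

Suppose that $\lambda$ is deep, that all the $\sigma_i\lambda$ are far from the walls, and that $D(e^\lambda)\ne0$. Let $\mu$ be the exponent of least height in $aD(e^\lambda)$, over all components. By invariance it is antidominant. It lies near some $\sigma_i\lambda$, so it is deep. But then the lowest exponent of $\sB\cdot D(e^\lambda)$ in the same component is deep, which is a contradiction. So $D(e^\lambda)=0$ for all such $\lambda$. These $\lambda$ contain a translate of any finite set, and $\CC[\mathfrak X_\chi]$ is finite over $\mathfrak Z$. Hence $D=0$.

The operator $\sum_w\mathfrak S_w$, acting on $L^2$ of the unitary characters in $\mathfrak X$, is thus given by the Gram matrix of the $\mathcal E_{\chi,\lambda}$, and it is self-adjoint. Since $W_X$ acts generically freely, we get $\mathfrak S_w^*=\mathfrak S_w^{-1}$. This means that $|C(w,\chi)|=1$.

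Finally, $\sum_ww*(f/\sB)$ is regular for every $f\in\CC[\mathfrak X]$. If $c_\chi(\check\gamma)=0$, take a generic point of the identity component of $\{e^{\check\gamma}=1\}\subset\mathfrak X_\chi$, and let $f$ vanish at the other points of its orbit. The simple poles of the terms $w=1$ and $w=s_\gamma$ must cancel, which forces $C(s_\gamma,\chi)=1$.
\end{proof}

If the monomials $e^{d(w,\chi)}$ were absent from \eqref{scatt}, surjectivity would follow from the next lemma. We shall reduce to that situation by a local argument.

\begin{lemma}\label{model}
Let $\Xi'$ be a finite $W_X$-set. For $\eta\in\Xi'$, let $\Theta(\eta)=-\Theta(\eta)$ be a submultiset of $\Theta$, with $w\Theta(\eta)=\Theta(w\eta)$. Suppose that $W_X$ acts on families $g=(g_\eta)$ of rational functions by
\[
(\mathfrak S_wg)_\eta=\zeta_{w,\eta}\prod_{\theta\in\Theta(\eta)\cap\Theta^+\cap-w\Theta^+}\frac{e^\theta-t_\theta}{1-t_\theta e^\theta}\cdot wg_{w^{-1}\eta},\qquad|\zeta_{w,\eta}|=1.
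\]
Suppose also that $s_\gamma\eta=\eta$ and $\zeta_{s_\gamma,\eta}=-1$ whenever $\Theta_\gamma\subset\Theta(\eta)$. Let $\mathcal G$ be the space of invariant $g$ for which all the
\[
p_\eta=g_\eta\prod_{\theta\in\Theta(\eta)\cap\Theta^+}(1-t_\theta e^\theta)
\]
are Laurent polynomials. Then:
\begin{enumerate}
\item every nonzero $g\in\mathcal G$ has a nonzero coefficient in $\Lambda_X^+$;
\item $\mathcal G$ is spanned by the elements $g^{\eta,\lambda}=\sum_w\mathfrak S_we_\eta^\lambda$ with $\lambda\in\Lambda_X^+$.
\end{enumerate}
The same holds with $|t_\theta|$ in place of $t_\theta$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the exponent of least height among all the $g_\eta$, or equivalently among all the $p_\eta$. Suppose that $n=\langle\gamma,\lambda\rangle>0$ for a spherical root $\gamma$. Invariance under $s=s_\gamma$ reads $p_\eta=\zeta_{s,\eta}e^\mu\,sp_{s\eta}$, where $\mu$ is the sum of the weights in $\Theta_\gamma\cap\Theta(\eta)$. Thus
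\[
[e^\lambda]p_\eta=\zeta_{s,\eta}\,[e^{\lambda-n\check\gamma-s\mu}]p_{s\eta}.
\]
Now $-s\mu$ is a partial sum of $\Theta_\gamma$. So the exponent on the right is lower than $\lambda$, unless $n=1$ and $\Theta_\gamma\subset\Theta(\eta)$. In that case the identity says that $[e^\lambda]p_\eta$ equals its own negative. Either way all these coefficients vanish, which is a contradiction. This proves (1).

The $\mathfrak S_w$ are unitary for the $\ell^2$ inner product, so $\langle g,g^{\eta,\lambda}\rangle=|W_X|\cdot[e^\lambda]g_\eta$ for $g\in\mathcal G$. For antidominant $\lambda$, the series $g^{\eta,\lambda}$ is supported in $\lambda+\mathcal C$. By the symmetry of the inner product, the finite-dimensional spaces $\mathcal G_\lambda=\sum_\eta\CC g^{\eta,\lambda}$, $\lambda\in\Lambda_X^+$, are therefore mutually orthogonal. A translate of $\mathcal C$ meets $\Lambda_X^+$ in a finite set, so any $g\in\mathcal G$ is orthogonal to almost all of them. After subtracting its projections, it vanishes by (1).
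\end{proof}

\begin{lemma}\label{unit}
Put $\sB^0_\chi=e^{b_\chi}\sB_\chi$. There is an $f_0\in\CC[\mathfrak X]$ with $\sum_{w\in W_X}w(f_0/\sB^0)=1$.
\end{lemma}

\begin{proof}
The poles of $1/\sB^0$ are simple, and lie along divisors fixed pointwise by reflections. So the sums $\sum_ww(f/\sB^0)$ are regular, and they form an ideal of $\CC[\mathfrak X]^{W_X}$. We must show that they do not all vanish at a given point $\omega$.

The jets of $f$ at the points of $W_X\omega$ can be prescribed freely. In exponential coordinates around such a point, $1/\sB^0$ is a unit times a quotient of linear forms. The numerator contains those $\theta\in\Theta^+$ for which the factor $1-t_\theta e^\theta$ is present and vanishes at the point, and the denominator contains the analogous $\check\gamma$. The question therefore depends only on the $W_X$-set $W_X\omega$ together with these lists. We construct a situation as in Lemma \ref{model} which has the same data.

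Let $\Xi'$ be the orbit of the unitary character $\eta_0=\omega/|\omega|$ of $A_X(F)$. For $\eta\in\Xi'$, let $\Theta(\eta)$ consist of those $\theta$ for which $\eta\circ\theta$ is the unramified character taking $\varpi$ to the sign of $t_\theta$. Put
\[
\sB'_\eta=\frac{\prod_{\check\gamma\in\check\Phi_X^+}a_{\check\gamma}}{\prod_{\theta\in\Theta^+}a_\theta},\qquad
a_{\check\gamma}=\begin{cases}1-e^{\check\gamma},&\eta\circ\check\gamma=1,\\e^{\check\gamma/2},&\text{otherwise,}\end{cases}\qquad
a_\theta=\begin{cases}1-|t_\theta|e^\theta,&\theta\in\Theta(\eta),\\e^{\theta/2},&\text{otherwise.}\end{cases}
\]
The weights of $\Theta_\gamma$ add up to $\check\gamma$. Hence the operators $g\mapsto\sB'\cdot w(g/\sB')$ have the form required in Lemma \ref{model}, with $\zeta=\pm1$.

Suppose that $\Theta_\gamma\subset\Theta(\eta)$. In type $T$ the two labels then have the same sign: this is clear if the two weights are equal, and otherwise $-s_\gamma$ exchanges them. In type $G$ the label is positive. So $\eta\circ\check\gamma=1$, which gives $s_\gamma\eta=\eta$ and $\zeta_{s_\gamma,\eta}=-1$. The lemma applies.

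Consider the point $(\eta_0,|\omega|)$ of $\Xi'\times\check A_X$, and use positive square roots near its orbit. This orbit is isomorphic to $W_X\omega$, and the lists of vanishing factors are the same. Write $\sB'_{\eta_0}$ as $e^{-b}$ times a rational function on $\check A_X$, and let $h=\sum_wwe^{b}_{\eta_0}$. Then $h\sB'\in\mathcal G$, and $h$ is positive at our point. By Lemma \ref{model}(2), $h=\sum_ww(f/\sB')$ for some polynomial $f$. This is the required nonvanishing.
\end{proof}

\begin{theorem}\label{satake}
The Satake transform is an isomorphism of $\mathfrak Z$-modules
\[
\Sat:\mathcal S(X,\tau)\xrightarrow{\ \sim\ }\mathcal H_X^\tau.
\]
For $h,h'\in\mathcal H_X^\tau$ we have
\begin{equation}\label{plancherel}
\langle\Sat^{-1}h,\Sat^{-1}h'\rangle=\frac1{|W_X|}\sum_{\chi\in\Xi}\int h_\chi\overline{h'_\chi}\,|\sB_\chi|^2\,d\omega,
\end{equation}
where $d\omega$ is the invariant probability measure on the unitary characters in $\mathfrak X_\chi$.
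\end{theorem}

\begin{proof}
Let $h\in\mathcal H_X^\tau$, and let $f\in\CC[\mathfrak X]$ have components $e^{-b_\chi}h_\chi f_{0,\chi}$. By Lemma \ref{unit}, $\sum_ww*(f/\sB)=h$. By Proposition \ref{symmetrization}, $h$ is then the transform of a finite combination of the $\mathcal E_{\chi,\lambda}$. Together with Proposition \ref{injective}, this shows that $\Sat$ is bijective and that the $\mathcal E_{\chi,\lambda}$ span $\mathcal S(X,\tau)$. When $\Sat^{-1}h'=\mathcal E_{\chi,\lambda}$, both sides of \eqref{plancherel} equal $[e^\lambda]h_\chi\sB_\chi$, because the $\mathfrak S_w$ are unitary.
\end{proof}

\begin{remark}\label{concrete}
The module $\mathcal H_X^\tau$ is a direct sum over the $W_X$-orbits in $\Xi$. The summand of $\chi$ is the eigenspace of the stabilizer $W_{X,\chi}$ on $e^{b_\chi}\CC[\Lambda_X]$, for the character $C(\cdot,\chi)$. By the proof of Proposition \ref{FE}, this character is a product of explicit local constants. View $\chi$ as a homomorphism $\oo^\times\to\check G_X$, and let $\check G_\chi$ be the identity component of its centralizer. By Proposition \ref{symmetrization}, $C(\cdot,\chi)$ is trivial on the Weyl group of $\check G_\chi$. So when the centralizer is connected, the summand is simply $(e^{b_\chi}\CC[\Lambda_X])^{W_{X,\chi}}$.
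\end{remark}

\section{Inverse Satake transforms}\label{sec:inverse}

Let $V$ be any finite-dimensional representation of $\check G_X$. A character $\omega\in\mathfrak X_\chi$ is a Langlands parameter with values in $\check A_X\subset\check G_X$. Its inertia invariants on $V$ form the $\check G_\chi$-module $V^\chi$, the sum of the weight spaces with $c_\chi(\mu)=0$. Its $L$-factor is
\[
L_\chi(V,s)=\prod_{\mu\text{ weight of }V^\chi}(1-q^{-s}e^\mu)^{-1}=\sum_{n\ge0}q^{-ns}S_{n,\chi},
\]
where $S_{n,\chi}$ is the character of $\Sym^nV^\chi$. The family $S_n=(S_{n,\chi})$ lies in $\CC[\mathfrak X]^{W_X}$. For $h\in\mathcal H_X^\tau$ we define
\begin{equation}\label{series}
\Phi^s=\Sat^{-1}\big(L(V,s)h\big):=\sum_{n\ge0}q^{-ns}\Sat^{-1}(S_nh).
\end{equation}
For $\Re s>0$, the coefficients $[e^\lambda]$ below are Fourier coefficients on the unitary characters. Equivalently, they are obtained by expanding all the denominators as geometric series.

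\begin{theorem}\label{main}
Let $\mathfrak s$, $V$ and $h\in\mathcal H_X^\tau$ be arbitrary.
\begin{enumerate}
\item The series \eqref{series} converges pointwise for $\Re s>0$, and its values are rational functions of $q^{-s}$. At every point of $X$ it equals the absolutely convergent sum
\[
\Phi^s=\frac1{|W_X|}\sum_{\chi\in\Xi}\sum_{\lambda\in\Lambda_X}[e^\lambda]\big(L_\chi(V,s)h_\chi\sB_\chi\big)\cdot\mathcal E_{\chi,\lambda},
\]
with $\mathcal E_{\chi,\lambda}$ given by \eqref{explicitE}.
\item For every relevant pair $(\chi,\lambda)\in\Xi\times\Lambda_X^+$, the value $\Phi^s_\chi(x_\lambda)$ is $q^{\langle\rho_P,\lambda\rangle}$ times the coefficient of $e^\lambda$ in
\begin{equation}\label{formula}
L_\chi(V,s)\cdot h_\chi\,e^{-b_\chi}\cdot\frac{\prod_{\check\gamma\in\check\Phi_X^+,\ \chi\circ\check\gamma=1}(1-e^{\check\gamma})}{\prod_{\theta\in\Theta^+,\ \chi\circ\theta=1}(1-t_\theta e^\theta)}.
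\end{equation}
For the other pairs the value is zero.
\item If $X$ is symmetric, or if $\mathfrak s$ is tame or generic, then \eqref{formula} gives $\Phi^s_\chi(x_\lambda)$ for all $\chi\in\Xi$ and $\lambda\in\Lambda_X^+$. For each $\lambda$, these numbers determine $\Phi^s$ on $x_\lambda K$.
\item Let $h$ be supported on the orbit $W_X\chi$. If $\CC[V^\chi]^{\check G_\chi}=\CC$, then \eqref{series} converges pointwise for $\Re s\ge0$. Conversely, assume that $C(\cdot,\chi)$ is trivial on $W_{X,\chi}$, as it is for $\chi=1$. If \eqref{series} converges pointwise at $s=0$ for all such $h$, then $\CC[V^\chi]^{\check G_\chi}=\CC$. For $\chi=1$ it suffices to take $h=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\Re s>0$, the series $\sum q^{-ns}S_n$ converges uniformly on the unitary characters. By \eqref{plancherel}, the series \eqref{series} converges in $L^2$, and hence pointwise, since the level is fixed. The coefficients in (1) are absolutely summable, and $\|\mathcal E_{\chi,\lambda}\|^2\le|W_X|$ by Proposition \ref{symmetrization}. The two sides of (1) have the same inner product with every element of $\mathcal S(X,\tau)$, by \eqref{plancherel}, so they are equal. Rationality is proved below. Statement (2) is Proposition \ref{validity}, applied to each term of \eqref{series}.

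The first assertion of (3) is again Proposition \ref{validity}. For the second, we claim that the cocycle $d$ of \eqref{scatt} vanishes. In the tame and generic cases all the numbers $c_\chi^+$ which occur are equal, and the claim follows from (R3). In the symmetric case the valuations of the colors are multiples of the simple coroots of $X$ \cite{Vust}. So the weights of $\Theta_\gamma$ are $\check\gamma$ or $\check\gamma/2$, and $c^+_\chi(\check\gamma/2)=c^+_\chi(\check\gamma)$ because $p$ is odd.

By Proposition \ref{symmetrization}, Lemma \ref{model} now applies to the operators \eqref{scatt} themselves. Let $\Phi$ be supported on $x_\lambda K$, with all $\Phi_\chi(x_\lambda)=0$. Then $\sA\Phi$ vanishes on $\Lambda_X^+$ by Proposition \ref{validity}. So $\sA\Phi=0$ by Lemma \ref{model}(1), and $\Phi=0$. This proves (3).

Evaluation at a point is the inner product with some $\Sat^{-1}h'$. So a value of $\Phi^s$ is a linear combination of integrals
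\[
\int L_\chi(V,s)\,\frac{h_\chi\overline{h'_\chi}}{\Pi_\chi}\prod_{\check\gamma\text{ root of }\check G_\chi}(1-e^{\check\gamma})\,d\omega,\qquad\Pi_\chi=\prod_{\theta\in\Theta,\ c_\chi(\theta)=0}(1-t_\theta e^\theta).
\]
Both $h_\chi\overline{h'_\chi}$ and $\Pi_\chi$ are Laurent polynomials invariant under the Weyl group of $\check G_\chi$. For each label $t$, choose a $\check G_\chi$-module $V_t$ whose weights include the $\theta$ with that label in $\Pi_\chi$. Then $1/\Pi_\chi$ is an invariant Laurent polynomial divided by $\prod_t\det(1-t\omega\,|\,V_t)$.

By the Weyl integration formula, the integral is therefore a finite combination of multigraded Poincar\'e series of modules
\[
\Big(\Sym\big(V^\chi\oplus\textstyle\bigoplus_tV_t\big)\otimes V'\Big)^{\check G_\chi},
\]
evaluated at $q^{-s}$ on $V^\chi$ and at $t$ on $V_t$. These modules are finitely generated over the ring of invariants. Hence the integral is a polynomial in $q^{-s}$ divided by factors $1-\xi q^{-ns}$, one for each multihomogeneous generator of that ring. Here $|\xi|<1$, unless the generator lies in $\Sym V^\chi$. This proves rationality, and the first half of (4).

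For the converse, note that $\langle\gamma,b_\chi\rangle\in\ZZ$ whenever $c_\chi(\check\gamma)=0$. For simple $\gamma$ this follows from \eqref{bchi}, because the weights of $\Theta_\gamma$ then have equal conductors. The general case follows since $wb_\chi-b_{w\chi}\in\Lambda_X$. We may thus take for $h_\chi$ the character of a nonzero representation $V'$ of a cover of $\check G_\chi$, invariant under $W_{X,\chi}$. By \eqref{plancherel}, the inner product of $\Sat^{-1}(S_nh)$ with the compactly supported function $\Sat^{-1}(\Pi h)$ is a fixed positive multiple of
\[
\dim\Hom(V',\Sym^nV^\chi\otimes V'),
\]
the space of equivariant maps. If $V^\chi$ has a nonconstant invariant, this dimension is at least $1$ for infinitely many $n$. So \eqref{series} diverges at $s=0$ at some point of $X$.
\end{proof}

Taking $V=0$ gives the inverse of the isomorphism of Theorem \ref{satake}. For trivial $\mathfrak s$, $h=1$ and $s=0$, formula \eqref{formula} is \eqref{old}. The hypothesis on $V$ in \cite{Sak} implies that the connected center of $\check G_X$ acts on $V$ by a nontrivial character, so it is a special case of the condition in (4).

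\section{The group case; further examples}\label{sec:examples}

\begin{example}
Let $X$ be a split reductive group. Then $\Theta^+=\check\Phi_X^+$ and $t_\theta=q^{-1}$. So $b_\chi=0$ and
\[
\sB_\chi=\prod_{\check\gamma>0,\ \chi\circ\check\gamma=1}\frac{1-e^{\check\gamma}}{1-q^{-1}e^{\check\gamma}}.
\]
Thus \eqref{formula} is the formula of \cite{Li,Sak} for the endoscopic group dual to $\check G_\chi$ and the representation $V^\chi$, in agreement with \cite{Roche}.
\end{example}

\begin{example}
Let $X=(\GL_n\times\GL_n)\backslash\GL_{2n}$, so that $\check G_X=\Sp_{2n}$. The multiset $\Theta^+$ consists of the weights $\epsilon_i\pm\epsilon_j$, $i<j$, with $t=q^{-1}$, and of two copies of each $\epsilon_i$, with $t=q^{-1/2}$. Write $z_i=e^{\epsilon_i}$ and $\chi=(\chi_1,\dots,\chi_n)$. The characters $\chi_i$ and $\chi_i^2$ have the same conductor, unless $\chi_i$ has order two. Hence
\begin{multline*}
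\sB_\chi=\prod_{\substack{i<j\\\chi_i=\chi_j}}\frac{1-z_i/z_j}{1-q^{-1}z_i/z_j}\prod_{\substack{i<j\\\chi_i\chi_j=1}}\frac{1-z_iz_j}{1-q^{-1}z_iz_j}\\
\times\prod_{\chi_i=1}\frac{1-z_i^2}{(1-q^{-1/2}z_i)^2}\prod_{\chi_i\text{ of order }2}(z_i^{-1}-z_i).
\end{multline*}
The centralizer of $\chi$ is connected, and each summand of $\mathcal H_X^\tau$ is generated by a single basic function, with $h_\chi=1$. Since $X$ is symmetric, Theorem \ref{main}(3) applies to every $\chi$.

Here the cone $\mathcal C$ spans $\Lambda_X$, so the hypothesis of \cite{Sak} holds for no $V$. If $V$ is the standard representation, however, then $V^\chi$ is the standard representation of a symplectic factor of $\check G_\chi$, which has no nonconstant invariants. So \eqref{series} converges at $s=0$ for every $\chi$.
\end{example}

\begin{example}
The restriction to relevant pairs in Theorem \ref{main}(2) cannot be dropped. Let $X=\GL_1\backslash\GL_2$, for which $\Theta^+=\{\epsilon_1,-\epsilon_2\}$. Let $\chi=(\eta,\eta)$, where $\eta$ has conductor $c\ge2$; then $\tau=\eta^{-1}\circ\det$. For the generator $h=(z_1z_2)^{c/2}$ we find
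\[
h\,\sB_\chi=z_2^c-z_1z_2^{c-1}.
\]
Both exponents are antidominant. For $\lambda_1<\lambda_2$, the determinants of the stabilizer of $x_\lambda$ in $K$ form the group $1+\pp^{\lambda_2-\lambda_1}$, and for $\lambda_1=\lambda_2$ they form $\oo^\times$. So $(\chi,\lambda)$ is relevant exactly when $\lambda_2-\lambda_1\ge c$. The basic function is therefore supported on the single orbit $x_{(0,c)}K$, and the second term must be discarded.
\end{example}

\end{document}
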